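\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\OBDD}{\textup{OBDD}}
\newcommand{\SDD}{\textup{SDD}}
\newcommand{\DNNF}{\textup{d-SDNNF}}
\newcommand{\eLDT}{\textup{eLDT}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\wdt}{\operatorname{wd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\hat}{\widehat}

\title{OBDD Proofs Are Effectively as Strong as Frege Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
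Proof systems whose lines are ordered binary decision diagrams (OBDDs) are usually counted among the weak systems. We show that their weakness disappears when the input CNF is padded with equivalent copies of its variables. Up to this padding, tree-like OBDD refutations of \emph{constant width} are polynomially equivalent to Frege refutations. General OBDD refutations, with or without reordering, are polynomially equivalent to the logspace system eLDT. With three further variables, projection can take the place of weakening.

In the other direction, Frege quasi-polynomially simulates the systems based on SDDs and d-SDNNFs, even with weakening and arbitrary changes of the vtree. It follows that Frege polynomially simulates OBDD proofs if and only if it polynomially simulates eLDT. It also follows that no OBDD, SDD or d-SDNNF system with weakening is weakly automatable or has feasible interpolation, unless factoring Blum integers is easy.
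\end{abstract}

\section{Introduction}

In 2004, Atserias, Kolaitis and Vardi \cite{AKV04} proposed to refute CNFs by deriving ordered binary decision diagrams (OBDDs) in place of clauses. Their system $\OBDD(\land,w)$ may conjoin two diagrams and may weaken a diagram to any of its consequences, all under one variable order. It covers solvers based on symbolic quantifier elimination, and it simulates resolution and cutting planes with unary coefficients. Nevertheless it appears to lie far below Frege. It has feasible interpolation for suitable orders \cite{AKV04}, it is subject to exponential lower bounds \cite{Kra08}, and it does not even simulate $\mathrm{Res}(O(\log n))$ \cite{Seg08}.

Later work has asked how the system can be strengthened. Buss, Itsykson, Knop and Sokolov \cite{BIKS18} proved that a reordering rule $(r)$ adds power. Berkholz and Micun \cite{BM26} turned to two more succinct formats from knowledge compilation: sentential decision diagrams (SDDs) \cite{Dar11} and deterministic structured DNNF circuits (d-SDNNFs) \cite{PD08}. They showed that both give shorter refutations when weakening is absent. They also pointed out that it is unknown whether Frege simulates $\OBDD(\land,w)$ or its SDD and d-SDNNF variants.

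The question behind this paper is how strong the reasoning in these systems really is. The lower bounds cited above exploit a bottleneck: an OBDD passes little information from early variables to late ones. The bottleneck can be removed by a change of the input that looks harmless. Let $\phi^{(k)}$ be the CNF $\phi$ together with $k$ new copies of each variable, and with 2-clauses stating that every copy equals its original. For resolution, cutting planes or Frege, the formulas $\phi$ and $\phi^{(k)}$ are equally hard. For OBDDs the copies make an enormous difference, and our main result determines that difference exactly.

The result involves the system $\eLDT$ of Buss, Das and Knop \cite{BDK20}, which reasons with branching programs. It corresponds to logarithmic space in the way that Frege corresponds to $\mathrm{NC}^1$. We also write $\psi^+$ for a CNF $\psi$ extended by three variables that are forced to be false and by some subsumed clauses (Definition~\ref{def:plus}).

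\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following holds for every family $(\phi_n)$ of unsatisfiable CNFs. All bounds are in terms of $|\phi_n|$.
\begin{enumerate}
\item The $\phi_n$ have polynomial-size Frege refutations if and only if, for some polynomially bounded $k$, the $\phi_n^{(k)}$ have polynomial-size tree-like $\OBDD(\land,w)$-refutations of width at most $c$.
\item The $\phi_n$ have polynomial-size $\eLDT$-refutations if and only if, for some polynomially bounded $k$, the $\phi_n^{(k)}$ have polynomial-size $\OBDD(\land,w)$-refutations. The same holds for $\OBDD(\land,w,r)$. It also holds for the projection system $\OBDD(\land,\exists)$ if $\phi_n^{(k)}$ is replaced by $(\phi_n^{(k)})^+$.
\item Frege quasi-polynomially simulates $\DNNF(\land,w,r)$. If ``polynomial'' is replaced by ``quasi-polynomial'', then all the conditions above become equivalent to each other, and to the corresponding conditions for SDDs and d-SDNNFs with weakening.
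\end{enumerate}
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={align=center,font=\small}]
\node (B) at (0,1.9) {tree-like $\OBDD(\land,w)$\\ of constant width};
\node (O) at (5.2,1.9) {$\OBDD(\land,\exists)$, $\OBDD(\land,w)$,\\ $\OBDD(\land,w,r)$};
\node (S) at (10.4,1.9) {SDD and d-SDNNF\\ with weakening};
\node (F) at (0,0) {Frege};
\node (E) at (5.2,0) {eLDT};
\draw[<->] (B)--(F); \draw[<->] (O)--(E);
\draw[->] (O)--(B); \draw[->] (S)--(O); \draw[->] (E)--(F);
\draw[->,dashed] (F) .. controls (3,-1.3) and (10.4,-1.3) .. (S);
\end{tikzpicture}
\caption{The systems in the upper row are applied to padded formulas. A solid arrow from $A$ to $B$ means that $A$ simulates $B$ with polynomial overhead. The dashed arrow has quasi-polynomial overhead.}
\label{fig:map}
\end{figure}

Figure~\ref{fig:map} summarises the theorem. It has three main consequences.

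First, it locates the question of Berkholz and Micun. Frege simulates all of their systems quasi-polynomially. A polynomial simulation of $\OBDD(\land,w)$ exists exactly if Frege polynomially simulates $\eLDT$, which is the proof-theoretic counterpart of $\mathrm{NC}^1=\mathrm{L}$.

Second, once weakening is available and copies are provided, reordering OBDDs saves at most a polynomial. Passing to SDDs or d-SDNNFs saves at most a quasi-polynomial.

Third, OBDD proofs inherit the cryptographic hardness of Frege \cite{BPR00}. Unless factoring Blum integers is easy, they lack feasible interpolation and are not weakly automatable. That is, no system that simulates them is automatable. Previously it was known that \emph{monotone} interpolation fails \cite{BIKS18} and that automating $\OBDD(\land,w)$ itself is NP-hard \cite{IR22}.

\subparagraph*{Technical contributions}
It is folklore that a branching program becomes an OBDD if every instruction reads a fresh copy of its variable. For proofs this is not enough. The same program must be evaluated on different copies in different lines, and the refutation has to \emph{derive} that the results agree. Our central tool is a shifting lemma (Lemma~\ref{lem:shift}). It moves a program from one range of copies to another by a hybrid argument in which every hybrid respects the same order. With it we show:
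\begin{itemize}
\item $\OBDD(\land,w)$ effectively simulates $\eLDT$ \quad (Section~\ref{sec:eldt});
\item constant width suffices for Frege, by Barrington's construction \cite{Bar89} \quad (Section~\ref{sec:frege}).
\end{itemize}
A separate construction replaces weakening by projection (Section~\ref{sec:proj}). Section~\ref{sec:converse} proves the converse simulations. For d-SDNNFs we keep only one property of the lines, namely small rank over $\F$. This lets us handle weakening and arbitrary restructuring together.

\subparagraph*{Related work and limits of the result}
Simulations that may first modify the input are called \emph{effective}. They were studied by Hertel et al.\ \cite{HBPV08} and by Pitassi and Santhanam \cite{PS10}. We are not aware of an earlier effective simulation of Frege by an OBDD system. The padding cannot be dropped, by the result of Segerlind \cite{Seg08} quoted above.

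The converse simulations build on known ideas. Our translation into $\eLDT$ follows the translations of BDD operations into extended resolution \cite{SB06,JSB06}, combined with the local reordering steps of \cite{BM26}. The linear algebra goes back to Nisan \cite{Nis91} and to Raz and Shpilka \cite{RS05}. Li, Tzameret and Wang \cite{LTW18} used it to construct Frege proofs. We do not decide whether Frege polynomially simulates $\eLDT$, and we prove no new size lower bounds.

\section{Preliminaries}

\subparagraph*{Boolean functions}
Let $f$ be a Boolean function on the variables $V$. For an assignment $\alpha$ to $A\subseteq V$, we write $f|_\alpha$ for the resulting function on $V\setminus A$. Let $\wdt_f(A)$ be the number of distinct functions $f|_\alpha$ with $\alpha\in\{0,1\}^A$. Let $\rk_f(A)$ be the dimension of their span over $\F$. Thus $\rk_f(A)\le\wdt_f(A)$. Since row rank equals column rank, $\rk_f(A)=\rk_f(V\setminus A)$.

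Given a linear order on $V$, the \emph{width} of $f$ is the maximum of $\wdt_f(A)$ over all prefixes $A$ of the order. The \emph{rank} of $f$ is the maximum of $\rk_f(A)$ over these prefixes. Clauses and conjunctions of literals have width at most $2$ under every order. The width of a Boolean combination of functions is at most the product of their widths. We assume that CNFs have at least two variables and no empty clause.

\subparagraph*{Representation formats}
An \emph{OBDD} is a branching program in which every path queries variables in strictly increasing order. The size of a diagram or circuit is its number of nodes. An OBDD of size $s$ computes a function of width at most $s$. A function of width $w$ on $N$ variables has an OBDD of size at most $wN+2$ \cite{Weg00}. It therefore suffices to bound widths.

A \emph{vtree} is a rooted full binary tree whose leaves are the variables. A \emph{d-SDNNF} respecting a vtree is a circuit with binary $\land$- and $\lor$-gates over literals and constants that has two properties. For each $\land$-gate there is a vtree node such that the variables of one input lie below its left child, and those of the other input lie below its right child. For each $\lor$-gate, no assignment satisfies both inputs.

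About SDDs we only need two facts \cite{Dar11,BM26}. Every OBDD is an SDD for a vtree determined by its order, and every SDD is a d-SDNNF for the same vtree. Both conversions have polynomial overhead.

\subparagraph*{Proof systems based on these formats}
A line of an OBDD derivation consists of an order and an OBDD that respects it. The rules are as follows.

\smallskip
\begin{tabular}{rl}
\textbf{init} & Derive a diagram for a clause of the CNF.\\
\textbf{join $(\land)$} & Derive the conjunction of two lines that have the same order.\\
\textbf{weakening $(w)$} & Derive any consequence of a line, keeping the order.\\
\textbf{projection $(\exists)$} & From $f$ derive $f|_{x=0}\lor f|_{x=1}$, keeping the order.\\
\textbf{reordering $(r)$} & Derive the same function under another order.
\end{tabular}
\smallskip

\noindent
A refutation derives the constant $0$. The name of a system lists the rules allowed besides init. Projection is a special case of weakening. A derivation is \emph{tree-like} if each line is used at most once as a premise, and its width is the largest width of a line.

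The SDD and d-SDNNF systems are defined in the same way, with vtrees in place of orders \cite{BM26}. To keep them efficiently verifiable, Berkholz and Micun restrict $r$ to a local rule $r^\ast$. Our simulation by Frege allows the unrestricted rule.

\subparagraph*{Frege and eLDT}
All Frege systems are polynomially equivalent \cite{Rec76}, so we fix one over $\{\neg,\land\}$. A clause is written as the negation of a balanced conjunction of literals. A refutation derives $x\land\neg x$ from the clauses. We may assume that it uses only variables of the CNF. Throughout, the size of a refutation includes the size of the refuted CNF.

\begin{theorem}[{\cite{Rec76}, see \cite[Section 4.4]{Kra95}}]\label{thm:balance}
A CNF with a Frege refutation of size $s$ has one of size $s^{O(1)}$ in which every formula has depth $O(\log s)$.
\end{theorem}

We use $\eLDT$ in clausal form. Let $\phi$ be a CNF over $X$. A \emph{decision extension} is a list of new variables $e_1,\dots,e_m$, called nodes. A \emph{constant node} $e_i$ has the defining clause $e_i$ or $\neg e_i$. A \emph{decision node} $e_i$ has a variable $y_i\in X$ and two successors $e_{i_0},e_{i_1}$ with $i_0,i_1<i$. Its four defining clauses express
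\[
\neg y_i\to(e_i\leftrightarrow e_{i_0})\qquad\text{and}\qquad y_i\to(e_i\leftrightarrow e_{i_1}).
\]
An \emph{$\eLDT$-refutation} of $\phi$ is a resolution refutation of $\phi$ together with the defining clauses of a decision extension. Weakening and initial clauses $v\lor\neg v$ are allowed. The appendix checks that this is polynomially equivalent to the sequent calculus of \cite{BDK20,DD26}. The system lies between Frege and extended Frege, and Frege simulates it quasi-polynomially \cite{BDK20}.

\subparagraph*{Simulations}
A system $P$ \emph{p-simulates} $Q$ if every CNF with a $Q$-refutation of size $s$ has a $P$-refutation of size $s^{O(1)}$. It \emph{effectively simulates} $Q$ if there is a polynomial-time map $(\phi,1^s)\mapsto\psi$ with the following properties \cite{PS10}. The CNF $\psi$ is satisfiable exactly if $\phi$ is. Moreover, $\psi$ has a $P$-refutation of size $s^{O(1)}$ whenever $\phi$ has a $Q$-refutation of size at most $s$.

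\section{Shifting programs between copies}\label{sec:shift}

\begin{definition}
Let $\phi$ be a CNF over $X$. For $k\ge0$ we let
\[
\phi^{(k)}\;:=\;\phi\;\land\;\bigwedge_{t\in[k]}\;\bigwedge_{x\in X}(x\lor\neg x^t)\land(\neg x\lor x^t),
\]
where the $x^t$ are new variables. We call the added clauses \emph{copy clauses} and the set $\{x^t\mid x\in X\}$ \emph{block} $t$.
\end{definition}

Our derivations from $\phi^{(k)}$ use one order. It lists $X$ first and then the blocks $1,\dots,k$, one after another.

If lines $G_1,\dots,G_r$ together entail $G$, then $G$ can be derived by $r-1$ joins and one weakening. We call this a \emph{semantic step}. Its intermediate lines have width at most the product of the widths of the $G_i$. A tautology is derived by weakening an arbitrary clause.

A \emph{program} $P$ consists of a finite set $Q$ of states, a start state, and a list of $L$ instructions. Instruction $j$ names a variable $y_j$ and two maps $\delta_j^0,\delta_j^1\colon Q\to Q$. It applies the map selected by the value of $y_j$. The \emph{value} of $P$ is its final state, its \emph{width} is $|Q|$, and its \emph{length} is $L$. We call $P$ \emph{ordered} if $y_1<\dots<y_L$. A single variable can be regarded as an ordered program of width $2$.

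\begin{observation}\label{obs:width}
Let $P_1,\dots,P_r$ be ordered programs of widths $w_1,\dots,w_r$.
\begin{enumerate}
\item Every Boolean function of their values has width at most $w_1\cdots w_r$.
\item Suppose that they read pairwise disjoint intervals of the order. Then every disjunction or conjunction of conditions, each on the value of a single program, has width at most $\max_i w_i+1$.
\end{enumerate}
\end{observation}

\begin{proof}
After a prefix of the variables has been assigned, the remaining function depends only on the current states of the programs. In the second case at most one program has started and not yet finished. Either a finished program has already decided the result, or only the state of the running program matters.
\end{proof}

A \emph{slot} is an interval $I=\{a+1,\dots,a+L\}\subseteq[k]$ of blocks. For a program $P$ over $X$ of length $L$, we let $P[I]$ be the program whose $j$th instruction reads $y_j^{a+j}$ in place of $y_j$. The program $P[I]$ is ordered, no matter how often $P$ repeats its variables.

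\begin{lemma}[shifting lemma]\label{lem:shift}
Let $P$ be a program over $X$ of width $w$ and length $L\ge1$, and let $I,J$ be disjoint slots of length $L$. Then the line ``$P[I]=P[J]$'' has a tree-like $\OBDD(\land,w)$-derivation from the copy clauses with $O(L)$ lines and width at most $16w^2$.
\end{lemma}

\begin{proof}
By symmetry let $I=\{a+1,\dots,a+L\}$ and $J=\{b+1,\dots,b+L\}$ with $a+L\le b$. For $0\le j\le L$, let $H_j$ be the version of $P$ whose $i$th instruction reads $y_i^{a+i}$ if $i\le j$, and $y_i^{b+i}$ if $i>j$. Since $I$ precedes $J$, the blocks read by $H_j$ are strictly increasing. Hence $H_j$ is ordered, and the line
\[
E_j\;:=\;\text{``}P[I]=H_j\text{''}
\]
has width at most $w^2$. The line $E_L$ is a tautology, and $E_0$ is our goal.

The programs $H_j$ and $H_{j-1}$ differ only in instruction $j$. There one reads $y_j^{a+j}$ and the other reads $y_j^{b+j}$. The four copy clauses of these variables force them to be equal. So $E_{j-1}$ follows from $E_j$ and these clauses by a semantic step of width at most $2^4w^2$.
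\end{proof}

\section{Simulations on padded formulas}

The first two simulations follow one plan. Each object in the given refutation is computed by a program and receives a slot of its own. Inferences then remain sound although the copies are independent variables. The work lies in deriving the definitions that link an object to its parts, and this is done by the shifting lemma.

\subsection{\texorpdfstring{$\OBDD(\land,w)$}{OBDD(and,w)} effectively simulates eLDT}\label{sec:eldt}

\begin{theorem}\label{thm:eldt}
If $\phi$ has an $\eLDT$-refutation of size at most $s$ and $k\ge s^2$, then $\phi^{(k)}$ has an $\OBDD(\land,w)$-refutation with $O(s^2)$ lines and width $O(s^2)$.
\end{theorem}

\begin{proof}
After adding unused constant nodes, we may assume that the nodes are $e_1,\dots,e_s$. For $i\in[s]$ we define a program $P_i$ with state set $[s]$ and start state $i$. It has one instruction for each $j=s,s-1,\dots,1$, in this order. If $e_j$ is a decision node, the instruction reads a value $b$ from $y_j$, moves state $j$ to $j_b$, and fixes all other states. If $e_j$ is a constant node, the instruction reads an arbitrary variable and fixes all states. Successors have smaller indices, so $P_i$ always ends in a constant node.

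Choose pairwise disjoint slots $I_1,\dots,I_s$ of length $s$. Let $\hat e_i$ be the truth value of the constant node in which $P_i[I_i]$ ends. For a clause $C$ of the refutation, let $\hat C$ be the function obtained by substituting $\hat e_i$ for every $e_i$. By Observation~\ref{obs:width}(2), $\hat C$ has width at most $s+1$. We derive $\hat C$ for every $C$.

The clauses of $\phi$ are unchanged, and tautologies remain tautologies. Substitution preserves entailment, so each resolution or weakening step becomes a semantic step of width at most $(s+1)^2$. If $e_i$ is a constant node, then $P_i$ never moves, and the defining clause becomes a tautology.

It remains to consider a decision node $e_i$ and $b\in\{0,1\}$. Let $y_i^t$ be the copy that is read in slot $I_i$ by the instruction for $i$. Before this instruction, $P_i$ stays in state $i$. Up to and including this instruction, $P_{i_b}$ stays in state $i_b$. Hence the implication
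\[
y_i^t=b\quad\Longrightarrow\quad P_i[I_i]=P_{i_b}[I_i]
\]
holds under \emph{every} assignment. By Lemma~\ref{lem:shift} we derive $P_{i_b}[I_i]=P_{i_b}[I_{i_b}]$. Together with the two copy clauses of $y_i^t$, this line entails
\[
y_i=b\quad\Longrightarrow\quad \hat e_i=\hat e_{i_b}.
\]
So the two defining clauses of $e_i$ for the value $b$ follow by semantic steps.

The empty clause becomes the constant $0$. We have used Lemma~\ref{lem:shift} at most $2s$ times, with $O(s)$ lines each time.
\end{proof}

\subsection{Constant width effectively simulates Frege}\label{sec:frege}

\begin{theorem}\label{thm:frege}
There are a constant $c$ and a polynomial $p$ such that the following holds. If $\phi$ has a Frege refutation of size at most $s$ and $k\ge p(s)$, then $\phi^{(k)}$ has a tree-like $\OBDD(\land,w)$-refutation with at most $p(s)$ lines and width at most $c$.
\end{theorem}

\begin{proof}
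By Theorem~\ref{thm:balance} there is a refutation $A_1,\dots,A_\ell$ of polynomial size whose formulas have depth $O(\log s)$.

\emph{The programs.}
We recall Barrington's construction \cite{Bar89}. There are 5-cycles $\alpha,\beta\in S_5$ whose commutator $\sigma=\alpha\beta\alpha^{-1}\beta^{-1}$ is a 5-cycle. All 5-cycles are conjugate. So we can choose $\theta_0,\dots,\theta_4$ such that $\theta_i\sigma\theta_i^{-1}$ equals $\sigma^{-1},\alpha,\beta,\alpha^{-1},\beta^{-1}$ for $i=0,\dots,4$, respectively. Put
\[
N(g):=\theta_0g\theta_0^{-1}\sigma,\qquad
M(g_1,g_2,g_3,g_4):=\prod_{i=1}^4\theta_ig_i\theta_i^{-1}.
\]
Then $N$ exchanges $\id$ and $\sigma$. For $g,h\in\{\id,\sigma\}$, the value $M(g,h,g,h)$ is $\sigma$ if $g=h=\sigma$, and $\id$ otherwise.

For each formula $A$ we define a program $P_A$ with state set $S_5$ and start state $\id$. Each of its instructions multiplies the state on the right by one of two permutations.
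\begin{itemize}
\item $P_x$ multiplies by $\sigma$ if $x=1$, and by $\id$ otherwise.
\item $P_{\neg B}$ is $P_B$ with all permutations conjugated by $\theta_0$, and with an extra factor $\sigma$ at the end of the last instruction.
\item $P_{B\land C}$ is the concatenation of $P_B,P_C,P_B,P_C$, conjugated by $\theta_1,\dots,\theta_4$, respectively.
\end{itemize}
A formula of depth $d$ has a program of length at most $4^d$. For every slot $I$ of the right length, the identities
\begin{equation}\label{eq:barr}
P_{\neg B}[I]=N(P_B[I]),\qquad
P_{B\land C}[I]=M\bigl(P_B[J_1],P_C[J_2],P_B[J_3],P_C[J_4]\bigr)
\end{equation}
hold under every assignment. Here $J_1,\dots,J_4$ are the four consecutive parts of $I$.

Assign pairwise disjoint slots $I_A$ to the distinct subformulas $A$ of the refutation. Polynomially many blocks suffice. Write $g_A:=P_A[I_A]$, and let $\hat A$ be the function ``$g_A=\sigma$''.

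\emph{Auxiliary lines.}
Each of the following lines has a tree-like derivation with polynomially many lines and constant width.
\begin{enumerate}
\item The lines ``$g_x=\sigma^x$'', ``$g_{\neg B}=N(g_B)$'' and ``$g_{B\land C}=M(g_B,g_C,g_B,g_C)$''.

The first follows from two copy clauses. By \eqref{eq:barr}, the second follows from one application of Lemma~\ref{lem:shift}, and the third from four.
\item The line ``$g_A\in\{\id,\sigma\}$''.

It follows from line (1) for $A$ and lines (2) for the immediate subformulas of $A$. The recursion follows the syntax tree of $A$, so it makes at most $|A|$ calls.
\item The line $\mathrm{Def}(A)$, which is $\hat x\leftrightarrow x$, or $\hat{\neg B}\leftrightarrow\neg\hat B$, or $\hat{B\land C}\leftrightarrow\hat B\land\hat C$, according to the form of $A$.

It follows from line (1) for $A$ and lines (2) for the immediate subformulas of $A$.
\item The line $\hat A\leftrightarrow A$, provided that every subformula of $A$ has width at most $2$ as a function on $X$.

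It follows from $\mathrm{Def}(A)$ and lines (4) for the immediate subformulas of $A$, again by recursion along the syntax tree.
\end{enumerate}
By Observation~\ref{obs:width}(1), the widths of these lines are bounded by an absolute constant. Every semantic step above has at most four premises. Note that (4) applies to the clauses of $\phi$ and to $A_\ell=x\land\neg x$.

\emph{The refutation.}
Let $K_i:=\hat A_1\land\dots\land\hat A_i$, with $K_0=1$. By Observation~\ref{obs:width}(2), $K_i$ has width at most $121$. We derive $K_i$ from $K_{i-1}$ by one semantic step.

If $A_i$ is a clause of $\phi$, the other premises are this clause and line (4) for $A_i$.

Otherwise $A_i$ is the conclusion of an instance of one of finitely many sound rule schemes. As further premises we take $\mathrm{Def}(E)$ for the instances $E$ of all compound subformulas of the scheme. There are $O(1)$ of these. Consider an assignment that satisfies them and $K_{i-1}$. If the formula $B$ is substituted for a variable of the scheme, give that variable the value $\hat B$. Then each subformula of the scheme takes the value $\hat E$, where $E$ is its instance. The premises of the scheme are true because $K_{i-1}$ is. By soundness, $\hat A_i$ is true.

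Finally, $K_\ell$ and line (4) for $A_\ell$ entail $0$. Each $K_i$ is used once, and each auxiliary line is derived afresh whenever it is needed. Hence the refutation is tree-like.
\end{proof}

\subsection{\texorpdfstring{$\OBDD(\land,\exists)$ effectively simulates $\OBDD(\land,w)$}{Projection effectively simulates weakening}}\label{sec:proj}

Weakening lets the prover guess an arbitrary consequence, whereas symbolic solvers only conjoin and project. A few redundant clauses remove this difference.

\begin{definition}\label{def:plus}
Let $\psi$ be a CNF over $V$, and let $a,b,c$ be new variables. The CNF $\psi^+$ consists of $\psi$ and the following clauses:
\begin{itemize}
\item $C\lor c$, for every clause $C$ of $\psi$;
\item the unit clauses $\neg a$, $\neg b$ and $\neg c$;
\item $\neg a\lor b\lor\lambda$ and $\neg b\lor a\lor\lambda$, for every literal $\lambda$ over $V$;
\item $\neg c\lor a\lor b$ and $\neg b\lor c$.
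\end{itemize}
\end{definition}

Setting $a=b=c=0$ turns $\psi^+$ back into $\psi$. In particular the two CNFs are equisatisfiable.

\begin{theorem}\label{thm:proj}
If $\psi$ has an $\OBDD(\land,w)$-refutation of size $s$, then $\psi^+$ has an $\OBDD(\land,\exists)$-refutation of size $s^{O(1)}$.
\end{theorem}

\begin{proof}
We keep the order of the given refutation and put $a,b,c$ in front. To \emph{resolve} two lines on a variable $v$ means to join them and then project $v$. If $G$ and $H$ do not depend on $v$, this turns $G\lor v$ and $H\lor\neg v$ into $G\lor H$.

First let $u$ be any node of any diagram in the refutation, and let $f_u$ be its function. We derive both $\neg a\lor f_u$ and $\neg b\lor f_u$, starting at the sinks. For the $0$-sink these are unit clauses of $\psi^+$. For the $1$-sink they are tautologies, obtained by projecting a unit clause.

Now let $u$ query $x$ and have successors $u_0,u_1$. Resolving $\neg b\lor f_{u_0}$ with $\neg a\lor b\lor x$ gives $\neg a\lor x\lor f_{u_0}$. In the same way we get $\neg a\lor\neg x\lor f_{u_1}$. The join of these two lines is $\neg a\lor f_u$. Exchanging $a$ and $b$ gives $\neg b\lor f_u$.

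Next we derive $f\lor c$ for every line $f$ of the refutation. For clauses of $\psi$ this is a clause of $\psi^+$. For a join we use $(f\lor c)\land(g\lor c)=(f\land g)\lor c$. Suppose that $f$ is weakened to $g$. We already have $f\lor c$ and $\neg a\lor g$, and we proceed as follows.
\begin{enumerate}
\item Resolve $\neg a\lor g$ with $\neg c\lor a\lor b$ on $a$. This gives $\neg c\lor b\lor g$.
\item Resolve the result with $f\lor c$ on $c$. This gives $b\lor f\lor g$, which equals $b\lor g$.
\item Resolve the result with $\neg b\lor c$ on $b$. This gives $g\lor c$.
\end{enumerate}
The last line of the refutation yields $c$, which we join with $\neg c$. Every line that we used is a Boolean combination of at most four variables and at most two functions $f_u$. So it has width $O(s^2)$.
\end{proof}

\section{Converse simulations}\label{sec:converse}

The simulations of this section hold for all CNFs, padded or not. We begin by reducing arbitrary changes of the order to swaps of adjacent variables. For width, this is essentially the reordering lemma of \cite{BM26}. For rank, the inequality below is a form of one due to Cadney, Huber, Linden and Winter \cite{CHLW14}.

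\begin{lemma}\label{lem:union}
For all sets $A,B$ of variables,
\[
\wdt_f(A\cup B)\le\wdt_f(A)\wdt_f(B)\qquad\text{and}\qquad\rk_f(A\cup B)\le\rk_f(A)\rk_f(B).
\]
\end{lemma}

\begin{proof}
Choose assignments $\alpha_i$ to $A$ such that the $f|_{\alpha_i}$ form a basis of the span of all restrictions of $f$ on $A$. Let the functions $g_j$ form such a basis for $B$. Let $\alpha_i'$ be the part of $\alpha_i$ on $A\setminus B$.

Consider assignments $\alpha$ to $A$ and $\gamma$ to $B\setminus A$. The function $f|_{\alpha\cup\gamma}$ is a linear combination of the functions $f|_{\alpha_i\cup\gamma}$. Each of these arises by first assigning $B$ and then applying $\alpha'_i$. So it is a linear combination of the functions $g_j|_{\alpha_i'}$. There are at most $\rk_f(A)\rk_f(B)$ functions $g_j|_{\alpha_i'}$, and they do not depend on $\alpha$ or $\gamma$.

For width, take all distinct restrictions in place of a basis, and read ``one of'' for ``a linear combination of''.
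\end{proof}

\begin{lemma}\label{lem:swaps}
Let $f$ be a function of $n$ variables that has width at most $\rho$ under the orders $\pi$ and $\pi'$. Then $\pi$ can be turned into $\pi'$ by at most $n^2$ swaps of adjacent variables, such that $f$ has width at most $\rho^2$ under every intermediate order. The same holds for rank.
\end{lemma}

\begin{proof}
For $i=1,\dots,n$, move the $i$th variable of $\pi'$ to the left until it reaches position $i$. Every prefix of an intermediate order is the union of a prefix of $\pi'$ and a prefix of $\pi$. Now apply Lemma~\ref{lem:union}.
\end{proof}

A \emph{layering} is an ordered partition of the variables into \emph{layers} of size one or two. An order is \emph{compatible} with it if it lists the layers one after another. Two orders that are equal or differ by one adjacent swap are compatible with a common layering.

\subsection{\texorpdfstring{eLDT p-simulates $\OBDD(\land,w,r)$}{eLDT p-simulates OBDD(and,w,r)}}

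\begin{theorem}\label{thm:toeldt}
If $\phi$ has an $\OBDD(\land,w,r)$-refutation of size $s$, then it has an $\eLDT$-refutation of size $s^{O(1)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:swaps} we may assume that each reordering is one adjacent swap. We may also assume that each clause is introduced by its obvious path-shaped OBDD, and that the last diagram is the $0$-sink. Both can be arranged by inserting weakenings.

Introduce a node $e_u$ of a decision extension for every node $u$ of every diagram. We derive the unit clause $e_u$ for the root $u$ of each line. For the last line this contradicts the defining clause of the $0$-sink.

Consider a clause $\lambda_1\lor\dots\lor\lambda_m$, and let $u_j$ be the node of its diagram that tests $\lambda_j$. From the defining clauses we obtain $\neg\lambda_j\lor e_{u_j}$ and $\neg e_{u_{j+1}}\lor e_{u_j}$. These give $\neg\lambda_j\lor e_{u_1}$ for all $j$. Resolving with the clause gives $e_{u_1}$.

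In every other step, two diagrams $D_1,D_2$ (possibly equal) entail a diagram $D_3$. Their three orders are compatible with a common layering. Call a triple $(u,v,z)$ of nodes of $D_1,D_2,D_3$ \emph{valid} if $f_u\land f_v$ entails $f_z$. We derive the clause
\[
\neg e_u\lor\neg e_v\lor e_z
\]
for every valid triple. The clause for the three roots then completes the step.

If all three nodes are sinks, then one of their defining unit clauses subsumes the required clause. Otherwise let $Z$ be the first layer queried by one of the three nodes. We use downward induction on the position of $Z$.

For $\beta\in\{0,1\}^Z$, let $u^\beta$ be the node reached from $u$ by following $\beta$ as long as variables of $Z$ are queried. Define $v^\beta$ and $z^\beta$ likewise. These nodes compute the restrictions of $f_u,f_v,f_z$ to $\beta$. So they form a valid triple, and its clause has already been derived. At most two edges are followed from each node. Hence $O(1)$ resolution steps with defining clauses yield
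\[
\neg\beta\lor\neg e_u\lor\neg e_v\lor e_z,
\]
where $\neg\beta$ is the clause on $Z$ falsified by $\beta$. Resolving on the variables of $Z$ finishes the induction. There are polynomially many triples.
\end{proof}

\subsection{\texorpdfstring{Frege quasi-polynomially simulates $\DNNF(\land,w,r)$}{Frege quasi-polynomially simulates d-SDNNF(and,w,r)}}

We prove a statement that does not depend on the format of the lines. A \emph{refutation of rank $\rho$} is a sequence of pairs $(f,\pi)$, where $f$ has rank at most $\rho$ under the order $\pi$. Each $f$ is a clause of the CNF, or is entailed by at most two earlier lines with the same order, or equals the function of an earlier line. The last function is $0$.

\begin{theorem}\label{thm:rank}
If an $n$-variable CNF $\phi$ has a refutation of rank $\rho\ge1$ with $\ell$ lines, then it has a Frege refutation of size $(\ell+|\phi|)^{O(1)}\cdot(2\rho)^{O(\log n)}$.
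\end{theorem}

We write products over $\F$ as conjunctions and sums as balanced parity formulas. We use the following standard fact. Take two expressions built from arbitrary sums and binary products, nested to constant depth. If they define the same polynomial over $\F$, then their equality has a polynomial-size Frege proof. One expands both sides, sorts the terms and cancels equal ones. Formulas may be substituted for the variables of such a proof, which multiplies its size by the size of these formulas.

A \emph{representation of dimension $\rho$} of $f$ under the order $y_1<\dots<y_n$ consists of a row vector $u$, matrices $M_j(0),M_j(1)\in\F^{\rho\times\rho}$ and a column vector $t$ such that
\[
f=u\,M_1(y_1)\cdots M_n(y_n)\,t.
\]
Every function of rank at most $\rho$ has one \cite{Nis91}. Indeed, choose for each $j$ a basis for the restrictions of $f$ on $\{y_1,\dots,y_j\}$, and pad it with zeros to length $\rho$. Setting $y_j=b$ in a function of the $(j-1)$st basis gives a combination of the $j$th basis. Let $M_j(b)$ hold the coefficients.

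\begin{lemma}\label{lem:products}
For every representation there are vectors $v_0=u,v_1,\dots,v_n$ of formulas such that Frege proves $v_j=v_{j-1}M_j(y_j)$ for all $j\in[n]$. The formulas and the proofs have size $(2\rho)^{O(\log n)}$.
\end{lemma}

The proof is a routine divide-and-conquer construction and is given in the appendix. We call $F:=v_nt$ the \emph{formula} of the representation. The next lemma shows that Frege proves all true relations between three such formulas.

\begin{lemma}\label{lem:identity}
Let $f_1,f_2,f_3$ have representations of dimension at most $\rho$ under orders that are compatible with a common layering. Let $F_1,F_2,F_3$ be their formulas. If $B\colon\{0,1\}^3\to\{0,1\}$ is such that $B(f_1,f_2,f_3)$ is identically true, then $B(F_1,F_2,F_3)$ has a Frege proof of size $(2\rho)^{O(\log n)}$.
\end{lemma}

\begin{proof}
Let the layers be $Z_1,\dots,Z_m$. Let $a_j,b_j,c_j$ be the vectors from Lemma~\ref{lem:products} for the three representations after the first $j$ layers have been read. Put
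\[
z_j:=(a_j,1)\otimes(b_j,1)\otimes(c_j,1).
\]
This is a row vector of at most $(\rho+1)^3$ formulas. For each $\beta\in\{0,1\}^{Z_j}$, Lemma~\ref{lem:products} yields a constant matrix $N_j^\beta$ and a Frege proof of
\begin{equation}\label{eq:step}
Z_j=\beta\;\to\;z_j=z_{j-1}N_j^\beta .
\end{equation}

Let $\Lambda_j$ be the space of column vectors $\lambda$ such that $z_j\lambda=0$ under every assignment, and fix a basis of it. By induction on $j$ we prove $z_j\lambda=0$ for all basis vectors $\lambda$. For $j=0$ this is an identity between constants.

Let $j\ge1$ and $\lambda\in\Lambda_j$. The value of $z_{j-1}$ does not depend on the variables in $Z_j$. So by \eqref{eq:step}, $z_{j-1}N_j^\beta\lambda=0$ under every assignment and for every $\beta$. In other words, $N_j^\beta\lambda\in\Lambda_{j-1}$. This vector is a sum of basis vectors, and adding the equations already proved gives $z_{j-1}N_j^\beta\lambda=0$. Now \eqref{eq:step} and a distinction of at most four cases give $z_j\lambda=0$.

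Finally, write $1+B$ as a multilinear polynomial over $\F$. Each $F_i$ is linear in the corresponding vector. So there is a constant vector $\lambda$ such that Frege proves $1+B(F_1,F_2,F_3)=z_m\lambda$. By assumption $\lambda\in\Lambda_m$, and the lemma follows. We have made $(n\rho)^{O(1)}$ uses of the standard fact, each on formulas of size $(2\rho)^{O(\log n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Lemma~\ref{lem:swaps} we may assume that each change of the order is an adjacent swap. This squares $\rho$ and multiplies $\ell$ by at most $n^2$. Fix a representation of every line. We derive the formulas of all lines in turn.

For an entailment or a swap, Lemma~\ref{lem:identity} proves that the formulas of the premises imply the formula of the conclusion.

Suppose that the line is a clause $C$, with formula $F$. The function $\neg C$ has a representation of dimension $1$ under the same order. In it $u=t=1$, and $M_j(b)=0$ exactly if $y_j=b$ satisfies $C$. By Lemma~\ref{lem:products}, Frege proves $v_j\to v_{j-1}$. It also proves $v_j\to\neg\lambda$ if $\lambda$ is a literal of $C$ on $y_j$. So from $C$ we derive $\neg v_n$. Lemma~\ref{lem:identity} gives $v_n\lor F$, and we obtain $F$.

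For the last line, Lemma~\ref{lem:identity} also proves the negation of its formula. This completes the refutation.
\end{proof}

It remains to bound the rank of a d-SDNNF. Given a vtree, list its leaves in depth-first order, always visiting a child with the larger number of leaves first. We call this the \emph{order of the vtree}, with ties broken in a fixed way. The following lemma combines two familiar arguments: the rectangle bound for structured circuits \cite{BCMS16} and the conversion of such circuits into nondeterministic diagrams \cite{BL15}.

\begin{lemma}\label{lem:dnnfrank}
A d-SDNNF of size $s$ on $n$ variables computes a function $f$ of rank at most $(s+1)^{\log_2 n+1}$ under the order of its vtree.
\end{lemma}

\begin{proof}
Let $Y$ be the set of leaves below a vtree node $v$. We first show $\rk_f(Y)\le s+1$. Let $U$ be the span of the constant $1$ and of the functions $f_g$ of all circuit nodes $g$ with $\var(g)\subseteq Y$. Fix an assignment $\beta$ to the variables outside $Y$. We claim that $f_g|_\beta\in U$ for every node $g$, and argue by induction.

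This is clear for inputs and whenever $\var(g)\subseteq Y$. An $\lor$-gate computes the sum of its inputs over $\F$, because they are never both true. Now let $g$ be an $\land$-gate with $\var(g)\not\subseteq Y$. Its vtree node does not lie in the subtree of $v$. Hence one of the two subtrees below that node is disjoint from $Y$. The corresponding input of $g$ becomes constant under $\beta$, and the claim follows from the other input. Thus $\rk_f(Y)\le\dim U\le s+1$.

Consider the prefix that ends at a leaf $x$. The path from the root to $x$ enters a child that is visited second at most $\log_2n$ times, since each such step at least halves the number of leaves. The prefix consists of $x$ and the leaves below the siblings of these children. So it is a union of at most $\log_2n+1$ sets $Y$ as above, and Lemma~\ref{lem:union} applies.
\end{proof}

\begin{corollary}\label{cor:tofrege}
Let $\phi$ have $n$ variables. A $\DNNF(\land,w,r)$-refutation of $\phi$ of size $s$ yields a Frege refutation of size $s^{O(\log^2n)}$. An $\OBDD(\land,w,r)$-refutation of size $s$ and width $\rho$ yields a Frege refutation of size $s^{O(1)}(2\rho)^{O(\log n)}$. In particular, Frege p-simulates $\OBDD(\land,w,r)$-refutations of any constant width.
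\end{corollary}

\begin{proof}
Lines with the same vtree have the same order. So the first claim follows from Lemma~\ref{lem:dnnfrank} and Theorem~\ref{thm:rank}. The other claims follow from Theorem~\ref{thm:rank}, because rank is at most width.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substituting $x$ for every copy $x^t$ turns the copy clauses into tautologies. It maps Frege derivations to Frege derivations. It also maps decision extensions to decision extensions and preserves resolution derivations. Hence Frege and $\eLDT$ refutations of $\phi^{(k)}$ yield refutations of $\phi$ with polynomial overhead.

Part 1 now follows from Theorem~\ref{thm:frege} and Corollary~\ref{cor:tofrege}.

Part 2 for $\OBDD(\land,w)$ and $\OBDD(\land,w,r)$ follows from Theorems~\ref{thm:eldt} and~\ref{thm:toeldt}. For $\OBDD(\land,\exists)$, one direction is Theorem~\ref{thm:proj}. Conversely, setting $a=b=c=0$ in an $\OBDD(\land,\exists)$-refutation of $\psi^+$ gives an $\OBDD(\land,w)$-refutation of $\psi$.

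For part 3, the simulation is Corollary~\ref{cor:tofrege}. Each of the listed conditions gives refutations of $\phi_n^{(k)}$ in a system that $\DNNF(\land,w,r)$ p-simulates. So it gives quasi-polynomial Frege refutations of $\phi_n$. Conversely, such Frege refutations give all the other conditions, by Theorems~\ref{thm:frege}, \ref{thm:proj} and~\ref{thm:toeldt}.
\end{proof}

\section{Consequences}

\subsection{Which systems simulate OBDD proofs}

Say that a proof system \emph{ignores copies} if its refutations of $\phi^{(k)}$ yield refutations of $\phi$ with polynomial overhead. This holds for the usual systems that are closed under substituting variables for variables, such as cutting planes, bounded-depth Frege and Frege. Let $c$ be the constant from Theorem~\ref{thm:frege}.

\begin{corollary}\label{cor:who}
Let $P$ be a proof system that ignores copies.
\begin{enumerate}
\item $P$ p-simulates $\OBDD(\land,w)$ if and only if it p-simulates $\OBDD(\land,w,r)$, if and only if it p-simulates $\eLDT$.
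\item $P$ p-simulates tree-like $\OBDD(\land,w)$ of width $c$ if and only if it p-simulates Frege.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $P$ p-simulates $\OBDD(\land,w)$, and let $\phi$ have an $\eLDT$-refutation of size $s$. By Theorem~\ref{thm:eldt}, $\phi^{(s^2)}$ has a $P$-refutation of size $s^{O(1)}$, and hence so does $\phi$. Next, $\eLDT$ p-simulates $\OBDD(\land,w,r)$ by Theorem~\ref{thm:toeldt}, and this system contains $\OBDD(\land,w)$. This proves part 1. Part 2 follows in the same way from Theorem~\ref{thm:frege} and Corollary~\ref{cor:tofrege}.
\end{proof}

Take $P$ to be Frege. A polynomial simulation of $\OBDD(\land,w)$ would collapse $\eLDT$ to Frege, and so would a polynomial simulation of its SDD or d-SDNNF variant. A proof that Frege does not p-simulate $\OBDD(\land,w)$ would separate Frege from extended Frege.

\subsection{Interpolation and proof search}

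The \emph{canonical pair} of $P$ \cite{Raz94} consists of two disjoint sets of pairs $(\phi,1^s)$. In the first, $\phi$ has a $P$-refutation of size at most $s$. In the second, $\phi$ is satisfiable. The system is \emph{weakly automatable} if these sets can be separated in polynomial time. Equivalently, it is simulated by an automatable system \cite{Pud03,AB04}. If $P$ effectively simulates $Q$, then the canonical pair of $Q$ reduces to that of $P$. Our simulations therefore give the following.

\begin{corollary}\label{cor:pairs}
The canonical pairs of $\OBDD(\land,\exists)$, $\OBDD(\land,w)$, $\OBDD(\land,w,r)$ and $\eLDT$ are polynomially equivalent. So are those of Frege and of tree-like $\OBDD(\land,w)$ of width $c$. Under quasi-polynomial reductions, all these pairs are equivalent to each other and to those of $\SDD(\land,w)$, $\SDD(\land,w,r^\ast)$, $\DNNF(\land,w)$ and $\DNNF(\land,w,r^\ast)$.
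\end{corollary}

An \emph{interpolant} for an unsatisfiable CNF $A(\bar x,\bar z)\land B(\bar y,\bar z)$ is a circuit on $\bar z$. It must output $1$ on $\alpha$ if $A(\bar x,\alpha)$ is satisfiable, and $0$ if $B(\bar y,\alpha)$ is satisfiable. A system has \emph{feasible interpolation} if every refutation of such a CNF implies an interpolant of polynomially related size.

\begin{theorem}[Bonet, Pitassi and Raz \cite{BPR00}]\label{thm:bpr}
There are CNFs $A_n(\bar x,\bar z)\land B_n(\bar y,\bar z)$ with polynomial-size Frege refutations that have no polynomial-size interpolants, unless Blum integers can be factored by polynomial-size circuits.
\end{theorem}

\begin{corollary}
Unless Blum integers can be factored by polynomial-size circuits, none of the systems in Corollary~\ref{cor:pairs} has feasible interpolation or is weakly automatable.
\end{corollary}

\begin{proof}
Pad $A_n\land B_n$ as in Theorem~\ref{thm:frege}. Add the copy clauses of $\bar x$ and $\bar z$ to $A_n$, and those of $\bar y$ to $B_n$. The two parts still share only $\bar z$, and they have the same interpolants as before. Their conjunction has a polynomial-size tree-like $\OBDD(\land,w)$-refutation of width $c$. This rules out feasible interpolation for every system that p-simulates such refutations.

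For $\OBDD(\land,\exists)$ we also apply Theorem~\ref{thm:proj}, and add each new clause to a part that contains its old variables. We treat $a,b,c$ as shared variables and set them to $0$ in the interpolant.

If one of the systems is weakly automatable, then so is Frege, because each of them effectively simulates Frege. Whenever $B_n(\bar y,\alpha)$ is satisfiable, substituting $\alpha$ and a satisfying assignment gives a polynomial-size Frege refutation of $A_n(\bar x,\alpha)$. So running the separating algorithm on $A_n(\bar x,\alpha)$ computes an interpolant, contrary to Theorem~\ref{thm:bpr}.
\end{proof}

This is consistent with the interpolation theorem of \cite{AKV04}. That theorem needs an order that keeps the private variables of the two parts apart, whereas our order alternates between them in every block.

\section{Conclusion}

Given copies of the variables, OBDD refutations reason exactly as well as $\eLDT$. Already tree-like refutations of constant width then reason as well as Frege. This places a limit on lower bound methods for OBDDs, SDDs and d-SDNNFs with weakening. Any superpolynomial lower bound that survives the addition of polynomially many copies is a Frege lower bound.

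Our bounds for SDDs and d-SDNNFs are tight only up to a quasi-polynomial. It would be interesting to identify their exact strength on padded formulas. Natural candidates are Frege-like systems for the classes between logarithmic space and LOGCFL.

We have also used many copies, quadratically many in the size of the proof for $\eLDT$. We do not know how few suffice, nor for how many copies lower bounds can still be proved. Finally, we leave open whether projection can replace weakening without the additional clauses of Definition~\ref{def:plus}.

\appendix
\section{Missing proofs}

\subsubsection*{The clausal form of eLDT}

In the presentation of \cite{DD26}, formulas are built from constants, input variables and extension variables by the connective $ApB$. It means ``if $p$ then $B$ else $A$'', and $p$ must be an input variable. Each extension variable abbreviates a formula in earlier extension variables. Lines are sequents. Besides identity, cut, the structural rules and the rules for constants, there are the decision rules
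\[
\frac{\Gamma,A\to\Delta,p\qquad\Gamma,p,B\to\Delta}{\Gamma,ApB\to\Delta}
\qquad\text{and}\qquad
\frac{\Gamma\to\Delta,A,p\qquad\Gamma,p\to\Delta,B}{\Gamma\to\Delta,ApB}.
\]
A CNF is refuted by deriving the empty sequent from its clauses, written as sequents of variables.

Given such a derivation, create a node $[A]$ for every subformula $A$. A constant gives a constant node. The formula $ApB$ gives a decision node on $p$ with successors $[A]$ and $[B]$. An input variable $p$ is treated as $0p1$, and an extension variable shares the node of the formula it abbreviates. Translate $\Gamma\to\Delta$ into the clause
\[
\bigvee_{A\in\Gamma}\neg[A]\;\lor\;\bigvee_{A\in\Delta}[A].
\]
The two clauses of $[p]\leftrightarrow p$ have constant-size derivations. So the translations of the clauses of the CNF are derivable. Identity and extension axioms become tautologies, and cut becomes resolution. Every other rule takes $O(1)$ resolution and weakening steps, using defining clauses and the clauses of $[p]\leftrightarrow p$.

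Conversely, read clauses as sequents and node definitions as extension axioms. Each defining clause then has a constant-size derivation, and resolution is cut.

\subsubsection*{Proof of Lemma~\ref{lem:products}}

Call $(j-2^d,j]\subseteq[n]$ \emph{dyadic} if $2^d$ divides $j$. For each dyadic interval we define a matrix of formulas. Let $\Pi(j-1,j]:=M_j(y_j)$, whose entries are constants or literals. For a longer interval, let $\Pi$ be the product of the matrices of its two halves. Put $v_0:=u$. For $j\ge1$ put
\[
v_j:=v_{j-2^e}\,\Pi(j-2^e,j],
\]
where $2^e$ is the largest power of two that divides $j$. These definitions nest $O(\log n)$ products, and each product multiplies the formula size by $(2\rho)^{O(1)}$. This gives the bound on the formulas.

For $d=e,e-1,\dots,0$ we prove in Frege that
\begin{equation}\label{eq:dyadic}
v_j=v_{j-2^d}\,\Pi(j-2^d,j].
\end{equation}
For $d=e$ this is the definition. Suppose that \eqref{eq:dyadic} has been proved for some $d\ge1$, and let $i=j-2^{d-1}$. The largest power of two that divides $i$ is $2^{d-1}$. So by definition
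\[
v_i=v_{j-2^d}\,\Pi(j-2^d,i]\qquad\text{and}\qquad\Pi(j-2^d,j]=\Pi(j-2^d,i]\;\Pi(i,j].
\]
One instance of the associative law $v(\Pi\Pi')=(v\Pi)\Pi'$ now turns \eqref{eq:dyadic} into $v_j=v_i\,\Pi(i,j]$. This is \eqref{eq:dyadic} for $d-1$. The associative law is a polynomial identity of constant depth and size $\rho^{O(1)}$, so the instance has a proof of size $(2\rho)^{O(\log n)}$. The case $d=0$ is the claim of the lemma. \qed

\end{document}
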